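\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pdisc}{pdisc}
\DeclareMathOperator{\ondisc}{ondisc}
\DeclareMathOperator{\sign}{sign}

\title{The price of online vector balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

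\begin{document}

\begin{abstract}
Let $V$ be a compact subset of an $n$--dimensional normed space. Suppose that every sequence of $n$ vectors from $V$ can be signed \emph{offline} with all partial sums of norm at most $R$. We prove that any $T$ vectors from $V$, chosen by an oblivious adversary, can then be signed \emph{online} with all partial sums of norm $O(R\sqrt{\log T})$. The implied constant is universal and the factor $\sqrt{\log T}$ is optimal. For i.i.d.\ arrivals and long time horizons, we show that the price of being online is strictly smaller, and we find its exact asymptotics. For $2\le n\le(\log T)^{o(1)}$, the optimal online Euclidean discrepancy of the worst distribution on the unit ball of $\R^n$ is $(1+o(1))\sqrt{2\log T/\log\log T}$.
\end{abstract}

\maketitle

\section{Introduction}

Given vectors $v_1,\dots,v_T$ in a normed space $(\R^n,\|\cdot\|)$, one would like to choose signs that keep every partial sum short. When the whole sequence is available, the best possible bound is the \emph{prefix discrepancy}
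\[
\pdisc(v_1,\dots,v_T):=\min_{\sigma\in\{-1,1\}^T}\ \max_{t\le T}\Big\|\sum_{i\le t}\sigma_iv_i\Big\|.
\]
In the \emph{online} problem, which goes back to Spencer \cite{Sp}, the sign $\sigma_t$ is due before $v_{t+1}$ is seen.

Altschuler and Tikhomirov \cite{AT25,AT26b} showed that this restriction has an unbounded cost even for $n$ independent sparse binary vectors, and they determined the online optimum in that model. They also pointed out that sharp estimates for i.i.d.\ arrivals from an arbitrary distribution were open. We address the two general questions behind their work. How much can be lost by not knowing the future, for an arbitrary set of vectors and an arbitrary norm? And how well can one do when the arrivals are i.i.d.\ from an arbitrary law? Our answers are summarized below, and stronger versions appear in Section~\ref{sec:tech}.

\begin{theorem}\label{thm:main}
\leavevmode
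\begin{enumerate}
\item[(a)] Let $V$ be a compact subset of an $n$--dimensional normed space, and suppose that every sequence of $n$ vectors from $V$ has prefix discrepancy at most $R$. For each $T\ge2$ there is an online algorithm which, on every fixed sequence $v_1,\dots,v_T\in V$, achieves with probability at least $1-1/T$
\[
\max_{t\le T}\Big\|\sum_{i\le t}\sigma_iv_i\Big\|\le CR\sqrt{\log T},
\]
where $C$ is a universal constant.
\item[(b)] Let $T\to\infty$ and $2\le n\le(\log T)^{o(1)}$. Then
\[
\sup_\mu\ \inf_\sigma\ \E\max_{t\le T}\Big\|\sum_{i\le t}\sigma_iX_i\Big\|_2=(1+o(1))\sqrt{\frac{2\log T}{\log\log T}}.
\]
Here $\mu$ ranges over distributions on the Euclidean unit ball of $\R^n$, the $X_i$ are i.i.d.\ with law $\mu$, and $\sigma$ ranges over online algorithms.
\end{enumerate}
\end{theorem}

We highlight several features of these statements.
\begin{itemize}
\item Part (a) is a reduction from online to offline balancing. It uses nothing about how the offline signs are found, and it loses no factor depending on the dimension.
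\item The factor $\sqrt{\log T}$ cannot be improved. For the Euclidean disc one can take $R=\sqrt2$, while Kulkarni, Reis and Rothvoss \cite{KRR} proved an online lower bound of order $\sqrt{\log T}$.
\item The gap is always caused by a small fraction of the arrivals. An online algorithm that may discard one percent of them matches the offline bound up to a constant factor, forever. This also holds separately for each distribution (Theorem~\ref{thm:single}).
\item Even in the plane, the best previous bounds for part (b) were $O(\sqrt{\log T})$ \cite{KRR} and $\Omega(\sqrt{\log T/\log\log T})$ \cite{BJSS}. Our upper bound separates i.i.d.\ arrivals from oblivious adversaries. The uniform distribution on a circle turns out to be asymptotically the hardest one.
\end{itemize}

\subsection{Notation}

We write $K$ for the unit ball of $\|\cdot\|$, $|\cdot|$ for the Euclidean norm, and $B$ for the Euclidean unit ball. The signed sum of the first $t$ arrivals is $S_t$.

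\begin{definition}[Online algorithms]
An online algorithm chooses $\sigma_t\in\{-1,1\}$ as a measurable function of the first $t$ arrivals and of independent auxiliary randomness. It may depend on $T$, on the norm, and on the set $V$ or the law $\mu$. An algorithm \emph{with discards} may also choose $\sigma_t=0$. For i.i.d.\ arrivals with law $\mu$, we follow \cite{AT25} and put
\[
\ondisc(\mu,T):=\inf_\sigma\E\max_{t\le T}\|S_t\|,
\]
where no discards are allowed. We write $\ondisc_2$ when the norm is Euclidean.
\end{definition}

\begin{definition}[Offline benchmark]
For a compact set $V\subset\R^n$, let $\beta(V)$ be the infimum of all $R>0$ such that, for every probability measure $\nu$ on $V$, independent samples $X_1,\dots,X_n$ from $\nu$ satisfy $\pdisc(X_1,\dots,X_n)\le R$ with probability at least $1/2$.
\end{definition}

Thus $\beta(V)$ involves only random sequences of length $n$. Under the hypothesis of Theorem~\ref{thm:main}(a) we have $\beta(V)\le R$.

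\subsection{Technical statement of results}\label{sec:tech}

Our first theorem bounds the worst case of the online problem by the average case of the offline problem.

\begin{theorem}[Offline to online]\label{thm:obl}
Let $V\subset\R^n$ be compact and $0<\eps\le1/2$. There is an online algorithm with discards such that, for every fixed infinite sequence in $V$ and every $t$,
\[
\|S_t\|\le C\beta(V)\sqrt{\log(1/\eps)}\ \text{ almost surely},\qquad \Prob(\sigma_t=0)\le\eps .
\]
The constant $C$ is universal.
\end{theorem}

Theorem~\ref{thm:main}(a) follows by taking $\eps=T^{-2}$ and giving discarded vectors arbitrary signs. The next statement concerns a single distribution, and it allows discards on both sides.

\begin{theorem}[One distribution]\label{thm:single}
Let $\mu$ be any probability measure on $\R^n$, let $0<\eps<1/5$, and let $T\ge\max(n,3/\eps)$. Suppose that, with probability at least $1/2$, a sequence of $T$ independent samples from $\mu$ admits $\sigma\in\{-1,0,1\}^T$ with at most $\eps T$ zeros and $\max_t\|S_t\|\le R$. Then there is an online algorithm with discards such that, on an infinite i.i.d.\ sequence from $\mu$ and for every $t$,
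\[
\|S_t\|\le C_\eps R\ \text{ almost surely},\qquad\Prob(\sigma_t=0)\le5\eps .
\]
The constant $C_\eps$ depends only on $\eps$.
\end{theorem}

The two halves of Theorem~\ref{thm:main}(b) are as follows.

\begin{theorem}[Lower bound]\label{thm:lb}
Let $\mu$ be uniform on the unit circle. For every online algorithm, with probability $1-o(1)$, we have $\max_{t\le T}|S_t|\ge(1-o(1))\sqrt{2\log T/\log\log T}$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:ub}
For each $0<\delta\le1/50$ there are $c,T_0>0$ with the following property. Let $T\ge T_0$ and $n\le(\log T)^c$, and let $\mu$ be any probability measure on $B\subset\R^n$. Then there is an online algorithm for i.i.d.\ arrivals from $\mu$ such that, with probability at least $1-T^{-\delta}$,
\[
\max_{t\le T}|S_t|\le(1+4\delta)\sqrt{\frac{2\log T}{\log\log T}} .
\]
Moreover, $\ondisc_2(\mu,T)\le(1+5\delta)\sqrt{2\log T/\log\log T}$.
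\end{theorem}

The bound for i.i.d.\ arrivals transfers to all norms.

\begin{corollary}\label{cor}
For every compact $V\subset\R^n$ there is a centered ellipsoid $\mathcal E$ with $V\subset\mathcal E\subset30\beta(V)K$. Consequently, for universal constants $c,C>0$, all large $T$, all $n\le(\log T)^c$ and all distributions $\mu$ on $V$,
\[
\ondisc(\mu,T)\le C\beta(V)\sqrt{\log T/\log\log T}.
\]
\end{corollary}

Theorems~\ref{thm:obl} and~\ref{thm:single} are both attained by Algorithm~\ref{alg}, which is the triplet walk of Aden-Ali \cite{AA} with the Gaussian density replaced by a density $\pi$. Our contribution there is to extract a suitable $\pi$ from the mere existence of offline signs. Theorem~\ref{thm:ub} needs a different algorithm, since any algorithm that works against an oblivious adversary is subject to the lower bound of \cite{KRR}. It is described in Section~\ref{sec:analysis}.

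\begin{algorithm}[ht]
\caption{Triplet walk for a density $\pi$}\label{alg}
\begin{algorithmic}
\State Sample $W^1,W^2,W^3$ from $\pi$
\For{$t=1,2,\dots$}
\State Receive $v_t$
\State $a_j^\pm\gets\frac13\min\{1,\pi(W^j\pm v_t)/\pi(W^j)\}$ for $j=1,2,3$
\State Sample $\chi_1,\chi_2,\chi_3\in\{-1,0,1\}$ with $\Prob(\chi_j=\pm1)=a_j^\pm$ \Comment{Coupled by Lemma~\ref{lem:coupling}}
\State $W^j\gets W^j+\chi_jv_t$ for $j=1,2,3$
\State Output $\sigma_t\gets\chi_1+\chi_2+\chi_3$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Previous work}

Sharp results for i.i.d.\ arrivals have mostly concerned specific distributions. Bansal and Spencer \cite{BS} treated uniform sign vectors. For uniform $d$--sparse binary vectors and $T=\Theta(n)$, the optimal order is $\max(\sqrt d,\log\log n)$ \cite{AT25,AT26b}, and Wengiel \cite{Wen} studies longer horizons. Bansal, Prabhu, Singla and Sundaram \cite{BPSS} consider random edges of a graph.

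For arbitrary distributions, Bansal, Jiang, Singla and Sinha \cite{BJSS} proved an upper bound of order $\log T$ in fixed dimension, together with a lower bound of order $\sqrt{\log T/\log\log T}$. Further progress on the dependence on $T$ came from the oblivious model. Following Alweiss, Liu and Sawhney \cite{ALS} and Liu, Sah and Sawhney \cite{LSS}, the optimal oblivious bound $O(\sqrt{\log T})$ for unit vectors in the maximum norm was proved in \cite{KRR} and made efficient in \cite{AA}. See \cite{AT26a} for the oblivious Beck--Fiala problem.

Earlier general comparisons between the online and offline problems pass through ellipsoids. Hereditary discrepancy is approximated by a factorization norm up to logarithmic factors in the dimension \cite{MNT}, and there is an analogue for general norms \cite{DNTT}. Combined with \cite{KRR}, these results bound online discrepancy by hereditary discrepancy times polylogarithmic factors in both $n$ and $T$. Theorem~\ref{thm:obl} uses the same prefix objective on both sides, and for that comparison it gives the optimal factor.

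Densities that change little under translations are central to the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}; see also \cite{KL}. Smirnov and Vershynin \cite{SV} use such densities to keep a walk inside a convex body while discarding few steps, and theirs is the closest precursor of Theorems~\ref{thm:obl} and~\ref{thm:single}. These works go from a density to signs. We go in the opposite direction.

\subsection{Discussion}

Our results are existential, and we make no claim about running times. Some restriction on $n$ is necessary in Theorem~\ref{thm:ub}, because random coordinate vectors force Euclidean discrepancy of order $\sqrt n$ once $T\ge n$. In the maximum norm there is no such obstruction, but we have not been able to remove the restriction.

\begin{conjecture}
In the maximum norm, $\ondisc(\mu,T)=O(\sqrt{\log T/\log\log T})$ uniformly over all $n$ and all distributions $\mu$ on $B$.
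\end{conjecture}

In the example showing that Theorem~\ref{thm:main}(a) is sharp, the offline discrepancy is bounded. This leaves room for an additive estimate.

\begin{question}
In the maximum norm, is $\ondisc(\mu,T)\le C\beta(V)+\log^C(2nT)$ for all compact $V\subset[-1,1]^n$ and all distributions $\mu$ on $V$?
\end{question}

\section{Lower bound}

This is the orthogonality argument of \cite{BJSS}, with the constant tracked.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix $0<\delta<1$, and put $r:=\sqrt{\log T}$ and $m:=\lfloor(1-\delta)\log T/\log r\rfloor$. Call step $t$ \emph{bad} if $|S_{t-1}|>r$ or $|\ip{S_{t-1}}{X_t}|\le\delta/2$. Given the past, each step is bad with probability at least $\frac2\pi\arcsin\frac{\delta}{2r}\ge\frac{\delta}{\pi r}$.

Split time into $\lfloor T/m\rfloor$ blocks of length $m$. Given the earlier blocks, each block consists entirely of bad steps with probability at least $(\delta/\pi r)^m=T^{-1+\delta-o(1)}$. So such a block exists with probability $1-o(1)$. Within it, either the sum exceeds $r$ in length, or each step increases $|S_t|^2$ by at least $1-\delta$. In both cases $\max_t|S_t|^2\ge(1-\delta)m$. Since $\log r=\frac12\log\log T$ and $\delta$ is arbitrary, the theorem follows.
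\end{proof}

\section{Upper bound: from offline signs to online algorithms}

For a probability density $g$ on $\R^n$, define its \emph{overlap} in direction $v$ by
\[
\omega_g(v):=\int\min\{g(x),g(x+v)\}\,dx .
\]
Theorem~\ref{thm:obl} is an immediate consequence of the next two statements.

\begin{lemma}\label{lem:overlap}
If $R>\beta(V)$, there is a probability density $g$ supported on $2RK$ such that $\omega_g(v)\ge1/50$ for all $v\in V$.
\end{lemma}

\begin{proposition}\label{prop:walk}
Let $g$ be a probability density supported on $2RK$, let $0<p\le1$, and let $0<\eps\le1/2$. There is a density $\pi$ such that, on every fixed sequence of vectors with $\omega_g(v_t)\ge p$, Algorithm~\ref{alg} satisfies $\|S_t\|\le CRp^{-1}\sqrt{\log(1/\eps)}$ and $\Prob(\sigma_t=0)\le\eps$ for all $t$.
\end{proposition}

\subsection{Extracting a density}

We count admissible signings by means of a transfer operator, in the spirit of Kesten's criterion for amenability \cite{Kes}. Let $\mathcal F$ be the set of nonnegative functions of norm one in $L^2(2RK)$, extended by zero. For $f\in\mathcal F$ put $a_f(v):=\int f(x)f(x+v)\,dx$. This is a continuous even function with values in $[0,1]$. If $g=\sum_j\lambda_jf_j^2$ is a convex combination with $f_j\in\mathcal F$, two applications of Cauchy--Schwarz give
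\begin{equation}\label{eq:hell}
\sum_j\lambda_ja_{f_j}(v)\le\int\sqrt{g(x)g(x+v)}\,dx\le\sqrt{2\omega_g(v)} .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Fix a probability measure $\nu$ on $V$, and define a self--adjoint operator on $L^2(2RK)$ by
\begin{equation}\label{eq:P}
(P_\nu f)(x):=\int\big(f(x+v)+f(x-v)\big)\,d\nu(v),\qquad x\in2RK .
\end{equation}
Then $(P_\nu^n\ind)(x)$ is the expected number of signings of $n$ samples from $\nu$ for which $x+S_t\in2RK$ for all $t\le n$. For $x\in RK$ this number is at least $1$: with probability at least $1/2$ there is a signing with all partial sums in $RK$, and its negative is another. Hence
\[
\|P_\nu\|^n\vol(2RK)\ge\ip{\ind}{P_\nu^n\ind}\ge\vol(RK),
\]
so $\|P_\nu\|\ge1/2$. Since $|\ip f{P_\nu f}|\le\ip{|f|}{P_\nu|f|}$, we obtain
\begin{equation}\label{eq:quarter}
\sup_{f\in\mathcal F}\int a_f\,d\nu=\tfrac12\|P_\nu\|\ge\tfrac14 .
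\end{equation}

Suppose that the convex hull of $\{a_f:f\in\mathcal F\}$ in $C(V)$ were disjoint from the open convex set $\{h:\min_Vh>1/5\}$. The Hahn--Banach and Riesz theorems would give a probability measure $\nu$ with $\int a_f\,d\nu\le1/5$ for all $f\in\mathcal F$, contradicting \eqref{eq:quarter}. So some convex combination of the $a_f$ exceeds $1/5$ on all of $V$. Now apply \eqref{eq:hell}.
\end{proof}

\subsection{Amplifying the overlap}

If $\omega_g(v)\ge p$, a random vector $Z$ with density $g$ can be represented as
\begin{equation}\label{eq:mineka}
Z=Y+IJv,
\end{equation}
where $I$ is Bernoulli$(p)$ and $J$ is a fair bit independent of $(Y,I)$. This is the decomposition behind Mineka's coupling \cite{Min}. To obtain it, let $h(x):=p\min\{g(x),g(x+v)\}/\omega_g(v)$, and note that $\frac12(h(x)+h(x-v))\le g(x)$. Given $I=1$, let $Y$ have density $h/p$. Given $I=0$, let its density be proportional to $g(x)-\frac12(h(x)+h(x-v))$.

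A sum of independent copies of $Z$ therefore contains a binomial multiple of $v$. We need the following property of binomial distributions.

\begin{lemma}\label{lem:binom}
Let $k\ge1$ and $N\ge16k^2$ be integers, and let $b(j):=\binom Nj$. Then $b(j+k)+b(j-k)\ge\frac32b(j)$ for all integers $j$.
\end{lemma}

\begin{proof}
By symmetry assume $0\le j\le N/2$. If $j<N/4$, then $b(j+k)\ge b(j+1)\ge2b(j)$. Otherwise,
\[
\frac{b(j+k)b(j-k)}{b(j)^2}=\prod_{i=1}^k\Big(1-\frac k{j+i}\Big)\Big(1-\frac k{N-j+i}\Big)\ge1-\frac{6k^2}N\ge\frac9{16},
\]
and the arithmetic--geometric mean inequality applies.
\end{proof}

The second assertion of the next lemma is due to Aden-Ali \cite{AA}. We include a proof for completeness.

\begin{lemma}\label{lem:coupling}
Let $a_j^\pm\in[0,1/3]$ for $j=1,2,3$. There are random variables $\chi_j\in\{-1,0,1\}$ with $\Prob(\chi_j=\pm1)=a_j^\pm$ and $\sum_j\chi_j\in\{-1,0,1\}$. If $a_j^++a_j^-\ge1/3$ for all $j$, they can be chosen with $\sum_j\chi_j\in\{-1,1\}$.
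\end{lemma}

\begin{proof}
For the first assertion, choose a uniform ordered pair $(i,j)$ of distinct indices. Set $\chi_i=1$ with probability $3a_i^+$, set $\chi_j=-1$ with probability $3a_j^-$, and set everything else to zero.

For the second, by convexity we may assume that each $(a_j^+,a_j^-)$ is $(\frac13,0)$, $(0,\frac13)$ or $(\frac13,\frac13)$. Let $u$ be the number of indices of the last kind. It suffices to build a $3\times6$ array whose $j$th row has $6a_j^\pm$ entries equal to $\pm1$, with zeros elsewhere, and whose column sums are $\pm1$; we then pick a uniform column. There are $6+2u$ nonzero entries to place.

First fill $u$ columns completely, each containing both signs. For $u=1$, let the two--signed row oppose another row. For $u=2$, give the two--signed rows the entries $(+,-)$ and $(-,+)$. For $u=3$, put $+$ on the diagonal and $-$ elsewhere. The remaining $6-u$ entries go into the remaining $6-u$ columns, one in each.
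\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Let $k:=\lceil\sqrt{\log(1/\eps)}\rceil$ and $m:=\lceil32k^2/p\rceil$. Let $\pi$ be the density of
\[
W:=(Z_1+\dots+Z_m)/k,
\]
where the $Z_i$ are independent with density $g$. Then $\|W\|\le66kR/p$.

Fix $v$ with $\omega_g(v)\ge p$. By \eqref{eq:mineka} we can write $W=Y'+(J'/k)v$, where $N\sim\mathrm{Bin}(m,p)$ and, given $(Y',N)$, the variable $J'$ is $\mathrm{Bin}(N,1/2)$. Split $\pi=\pi_1+\pi_2$ according to whether $N\ge16k^2$ or not. Chernoff's bound gives $\int\pi_2\le e^{-4k^2}$. Lemma~\ref{lem:binom} gives $\pi_1(x+v)+\pi_1(x-v)\ge\frac32\pi_1(x)$ almost everywhere. So on the set
\[
F_v:=\{x:\pi(x+v)+\pi(x-v)<\pi(x)\}
\]
we have $\pi_1\le2\pi_2$ almost everywhere, and $\int_{F_v}\pi\le3e^{-4k^2}\le\eps/3$.

In Algorithm~\ref{alg}, each $W^j$ taken alone performs Metropolis steps for $\pi$, and so has density $\pi$ at all times. As $S_t$ is the total displacement of the three walkers, $\|S_t\|\le396kR/p$. If no walker lies in $F_{v_t}$, then $a_j^++a_j^-\ge1/3$ for all $j$, and the second coupling in Lemma~\ref{lem:coupling} gives $\sigma_t\ne0$. A union bound over the walkers finishes the proof.
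\end{proof}

\subsection{Single distributions and ellipsoids}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Put $M:=20^{1/\eps}$, and let $A$ be a Borel set with $\mu(A)\ge4\eps$. With probability at least $1-e^{-\eps T/2}\ge3/4$, at least $2\eps T$ samples lie in $A$. So with probability at least $1/4$ there is a partial signing with all partial sums in $RK$ that gives nonzero signs to at least $\eps T$ samples in $A$.

Let $\nu$ be the measure equal to $M\mu$ on $A$ and to $\mu$ elsewhere, and let $Q:=\mathrm{Id}+P_\nu$, with $P_\nu$ as in \eqref{eq:P}. Counting weighted partial signings gives $Q^T\ind\ge M^{\eps T}/4$ on $RK$. Hence $\|Q\|\ge M^\eps(2^{-n}/4)^{1/T}\ge5$. On the other hand, $\ip f{Qf}\le3+2M\int_Aa_f\,d\mu$ for $f\in\mathcal F$. Therefore some $f\in\mathcal F$ has $\int_Aa_f\,d\mu\ge1/(2M)$, and so
\[
\mu\{v\in A:a_f(v)\ge1/(4M)\}\ge1/(4M).
\]

Start with $A=\R^n$, remove this subset, and repeat until $\mu(A)<4\eps$. This takes at most $4M$ rounds. Let $g$ be the average of the squares of the functions found. By \eqref{eq:hell}, $\omega_g\ge1/(512M^4)$ outside the final set $A$. Discard the arrivals in that set, and apply Proposition~\ref{prop:walk} to the others.
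\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume $V\ne\{0\}$. Let $Z$ have the density of Lemma~\ref{lem:overlap}, and let $\Gamma$ be its covariance matrix. By \eqref{eq:mineka} with $p=1/50$, for all $\theta\in\R^n$ and $v\in V$,
\[
\ip\theta v^2/200\le\ip\theta{\Gamma\theta}\le\max_{x\in2RK}\ip\theta x^2 .
\]
Thus $\mathcal E:=(200\Gamma)^{1/2}B$ satisfies $V\subset\mathcal E\subset29RK$, and we take $R=\frac{30}{29}\beta(V)$. The second assertion follows from Theorem~\ref{thm:ub}, applied to the Euclidean structure with unit ball $\mathcal E$.
\end{proof}

\section{Upper bound for i.i.d.\ arrivals: three components}

The rest of the paper proves Theorem~\ref{thm:ub}. The plan is to sign nearly all arrivals by rules whose partial sums stay far below the target. Each remaining arrival is signed greedily, which adds at most $1$ to the squared length of a common buffer. We arrange that each such addition costs a factor of about $1/\sqrt{\log T}$ in probability, exactly as in the lower bound. The main difficulty is that $\mu$ may move different directions at wildly different rates, and the buffer has to be emptied in all of them.

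Fix $0<\delta\le1/50$, assume that $T$ is large, and put
\[
r:=\sqrt{\log T},\qquad w:=r^{1-4\delta}.
\]
From now on, $O(\cdot)$ hides factors of the form $C(\delta)n^C$. We take the constant $c$ in Theorem~\ref{thm:ub} so small that each such factor is at most $r^{\delta/2}$. In particular, quantities of the form $r^{O(1)}$ are at most $e^{\sqrt r}$.

\subsection{A local rule}

Call a probability measure $\nu$ on $B$ \emph{spread} if
\[
\nu\{v:|\ip\theta v|\ge r^{-1/2}\}\ge r^{-\delta}\quad\text{for every unit vector }\theta .
\]

\begin{lemma}[Local rule]\label{lem:local}
Let $X_1,X_2,\dots$ be i.i.d.\ with law $\nu$ on $B$, and let $N$ be an independent Poisson variable with mean $h$. Assume that either {\rm(a)} $\nu$ is spread and $h\le e^{\sqrt r}$, or {\rm(b)} $h\le1/r$. There is an online rule that signs or \emph{declines} each arrival, with the following properties.
\begin{enumerate}
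\item[(i)] All partial sums of the signed arrivals have length at most $3r^{1-\delta}$.
\item[(ii)] The number $D$ of declined arrivals among the first $N$ satisfies $\E w^D\le1+e^{-r}$.
\item[(iii)] The arrival $X_i$ can be declined only on an event $\mathcal A_i$ determined by $X_1,\dots,X_{i-1}$, and $\E\sum_{i\le N}\ind_{\mathcal A_i}\le e^{-r}h$.
\end{enumerate}
\end{lemma}

The rule uses a convex body in which, at \emph{every} point, most directions have a long chord. For a compact convex set $\Omega$ and $x\in\Omega$, let $\ell_\Omega(x,v)\in[0,\infty]$ be the length of the interval $\{t:x+tv\in\Omega\}$.

\begin{lemma}\label{lem:core}
For every probability measure $\nu$ on $B$ and every $s\ge4$, there is a convex body $\Omega\subset sB$ such that $\nu\{v:\ell_\Omega(x,v)<2\}\le16n/s$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $\lambda:=s/(8n)$ and $X\sim\nu$. Consider the Cheeger--type functional
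\[
F(A):=\vol(A)-\lambda\,\E\vol\big(A\setminus(A+X)\big)
\]
on compact convex subsets of $\frac s4B$. It is continuous in the Hausdorff metric. The ball $\frac s4B$ and its translate by $X$ both contain $(\frac s4-1)B$, so $F(\frac s4B)\ge\frac12\vol(\frac s4B)$. Hence $F$ has a maximizer $A$ with nonempty interior.

The volume of $A\setminus(A+v)$ is the integral of $\min(\ell_A,1)$ over the lines parallel to $v$, normalized so that the integral of $\ell_A$ is $\vol(A)$. Let $G$ be an open halfspace meeting $A$. Replacing $A$ by $A\setminus G$ lowers $\vol(A\setminus(A+v))$ by at least the volume of $\{x\in A\cap G:\ell_A(x,v)\le1\}$. Maximality therefore gives
\[
\lambda\int_{A\cap G}\Prob\big(\ell_A(x,X)\le1\big)\,dx\le\vol(A\cap G).
\]
Since $\vol(A\cap G)>0$, the set $A\cap G$ contains a point where $\varphi(x):=\E(1-\ell_A(x,X))_+$ is at most $1/\lambda$.

Chord length is concave and upper semicontinuous in $x\in A$, so $\{x\in A:\varphi(x)\le1/\lambda\}$ is compact and convex. It meets every open halfspace that meets $A$, and so equals $A$. By Markov's inequality, $\Prob(\ell_A(x,X)<1/2)\le2/\lambda$ on $A$. Take $\Omega:=4A$.
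\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
In case (a), take $\Omega$ from Lemma~\ref{lem:core} with $s=r^{1-\delta}$. The rule maintains a point $x\in\Omega$, started anywhere, and a vector $y$, started at zero. Call an arrival $v$ \emph{blocked} if $\ell_\Omega(x,v)<2$.
\begin{itemize}
\item If $v$ is not blocked, let $b$ be the point of $[-1,1]$ closest to $-\ip yv$. Since the chord has length at least $2$, some sign $\sigma$ has $x+(\sigma-b)v\in\Omega$. Use it, add $(\sigma-b)v$ to $x$, and add $bv$ to $y$. This decreases $|y|^2$ by at least $\min(1,\ip yv^2)$.
\item If $v$ is blocked and $|y|^2<3r$, choose $\sigma$ with $\sigma\ip yv\le0$ and add $\sigma v$ to $y$. This increases $|y|^2$ by at most $1$.
\item If $v$ is blocked and $|y|^2\ge3r$, decline it.
\end{itemize}
The signed sum is the displacement of $x+y$, and $|y|^2\le3r+1$. This gives (i). Let $\mathcal A_i$ be the event that $|y|^2\ge3r$ just before step $i$.

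In any state, an arrival is blocked with probability at most $r^{-1+2\delta}=r^{-2\delta}/w$. If $|y|^2\ge r$, spreadness shows that $|y|^2$ drops by at least $1$ with probability at least $r^{-\delta}/2$. So $w^{|y|^2}$ has nonpositive drift when $|y|^2\ge r$, and otherwise it increases by at most $w^{r+1}$. Markov's inequality gives $\Prob(\mathcal A_i)\le iw^{1-2r}$. The sum in (iii) thus has mean at most $w^{1-2r}h(h+1)\le e^{-r}h$.

For (ii), let $\Phi:=w^{D'}(w^{|y|^2}+w^{3r})$, where $D'$ counts the arrivals declined so far. If $|y|^2\ge3r$, a drop of $|y|^2$ by $1$ removes at least a quarter of $\Phi$, so the relative drift of $\Phi$ is at most $r^{-2\delta}-r^{-\delta}/8\le0$. If $r\le|y|^2<3r$, the drift is nonpositive by the previous paragraph. If $|y|^2<r$, the relative increase is at most $w^{1-2r}$. Hence
\[
\E w^D\le(1+w^{-3r})\,\E(1+w^{1-2r})^N\le1+e^{-r}.
\]

In case (b), treat every arrival as blocked. Then (i) is clear, and $\mathcal A_i$ is empty for $i\le3r$. Also $\E w^N\le e^{hw}\le3$. So $\E w^D\le1+3w^{-3r}$, and the sum in (iii) has mean at most $\E[N\ind_{N>3r}]=h\,\Prob(N+1>3r)\le e^{-r}h$.
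\end{proof}

\subsection{Finding spread pieces}

After a tiny perturbation, most of any distribution is a linear image of a spread one. The proof is a form of outlier removal; compare \cite{DV}.

\begin{lemma}\label{lem:cover}
Let $\tau=r^{-A}$ for an integer $1\le A=O(1)$. Let $X$ be a random vector in $B$, and let $X':=X+\tau U$ with $U$ independent and uniform on $B$. There are a Borel set $G$ and an invertible matrix $\Lambda$ such that $G\subset\Lambda B\subset4B$, $\Prob(X'\in G)\ge1-r^{-\delta/2}$, and the law of $\Lambda^{-1}X'$ given $X'\in G$ is spread.
\end{lemma}

\begin{proof}
Put $I:=8nA$. We construct sets $G_i$ and positive definite quadratic forms $Q_i$ with $Q_i\le1$ on $G_i$, starting from $G_0:=2B$ and $Q_0(x):=|x|^2/4$. Stop if the law of $X'$ given $X'\in G_i$ is spread in the Euclidean structure defined by $Q_i$. Otherwise, some linear functional $\theta$, of norm one in this structure, violates the definition. Set
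\[
G_{i+1}:=G_i\cap\{|\theta|<r^{-1/2}\},\qquad Q_{i+1}:=(1-1/I)Q_i+(r/I)\theta^2 .
\]
For $i\le I$ we have $Q_i\ge Q_0/4$ and $\Prob(X'\in G_i)\ge1-Ir^{-\delta}\ge1-r^{-\delta/2}$.

Each step multiplies the determinant of the form by at least $r/(2I)\ge r^{1/2}$. The density of $X'$ is at most $1/\vol(\tau B)$, so reaching step $I$ would imply $\Prob(X'\in G_I)\le2^nr^{-I/4}\tau^{-n}\le2/r$. This is impossible, so the process stops earlier.
\end{proof}

\subsection{Absorbing a slow drift}

The last component uses some of the arrivals to cancel any sufficiently slow drift. The admissible speed in each coordinate is proportional to the rate at which $\mu$ moves that coordinate.

\begin{lemma}[Corrector]\label{lem:corr}
Let vectors with law $\mu$ on $B$ arrive as a Poisson process of rate one, and suppose that the support of $\mu$ spans $\R^n$. There are orthonormal coordinates, and a rule selecting each arrival according to its value and private randomness, with the following property. Put $\rho_j:=\int|v_j|\,d\mu(v)$. The selected arrivals can be signed online so that, for any observed adapted process $d(t)$ with $|d_j(t)|\le r^{-7n-4}\rho_j$ for all $j$, with probability at least $1-1/T$,
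\[
\sup_{t\le2T}\Big|\sum_{v\text{ \rm selected by time }t}\sigma_vv+\int_0^td(s)\,ds\Big|=O(1).
\]
\end{lemma}

\begin{proof}
Call a Borel set \emph{small} if its diameter is at most $r^{-6}$, and write $\mathbf m(A):=\int_Av\,d\mu$. Define the norm $\|\theta\|_\mu:=\sup_{A\text{ small}}|\ip\theta{\mathbf m(A)}|$. Use as coordinates the principal axes of its John ellipsoid, and let $s_j\le1$ be the $\|\cdot\|_\mu$--norm of the $j$th basis vector. John's theorem gives $\|\theta\|_\mu\ge n^{-3/2}\sum_js_j|\theta_j|$. Splitting a small set $A$ by the sign of $v_j$ shows that $\int_A|v_j|\,d\mu\le2s_j$. Since $(5r^6)^n$ small sets cover $B$, we get $\rho_j\le r^{7n}s_j$. Thus $|d_j|\le r^{-4}s_j$.

Choose small sets $A_1,\dots,A_n$ for which $|\det(\mathbf m(A_1),\dots,\mathbf m(A_n))|$ is at least half of its supremum. By Cramer's rule, $\sum_i|\ip\theta{\mathbf m(A_i)}|\ge\frac12\|\theta\|_\mu$. Each arrival draws a uniform $i\in[n]$, and is selected with \emph{type} $i$ if it lies in $A_i$. Type $i$ has rate $q_i:=\mu(A_i)/n$ and mean $z^i:=\mathbf m(A_i)/\mu(A_i)$. With $c_0:=\frac12n^{-5/2}$,
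\begin{equation}\label{eq:capacity}
\sum_iq_i|\ip\theta{z^i}|\ge c_0\sum_js_j|\theta_j|,\qquad\sum_iq_i\,\E\big[|v_j|\,\big|\,\text{type }i\big]\le2s_j .
\end{equation}

Maintain $u\in\R^n$ and counters $\gamma_1,\dots,\gamma_n$, all started at zero. Between selected arrivals, $u$ moves with velocity $d(t)$. Let $\Psi(u):=\sum_j\cosh(r^2u_j)$. When $v$ of type $i$ arrives, set $b:=-r^{-3}\sign\ip{\nabla\Psi(u)}{z^i}$. Let $\sigma=-1$ if $\gamma_i>b$, and $\sigma=1$ otherwise. Then update
\[
\gamma_i\gets\gamma_i+\sigma-b,\qquad u\gets u+bz^i+\sigma(v-z^i).
\]
The counters stay in $[-1,1]$, and the vector to be bounded equals $u+\sum_i\gamma_iz^i$.

Both $b$ and $\sigma$ depend on $v$ only through its type. So the jump of $u$ has conditional mean $bz^i$. Its length is at most $2r^{-3}$, and its $j$th coordinate has conditional second moment at most $3r^{-6}\E[|v_j|\mid\text{type }i]$. We use $\cosh(a+h)\le\cosh a+h\sinh a+h^2\cosh a$ for $|h|\le1$. By \eqref{eq:capacity}, the drift of $\Psi(u)$ per unit time is at most
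\[
\sum_js_j\Big[(r^{-2}-c_0r^{-1})|\sinh(r^2u_j)|+6r^{-2}\cosh(r^2u_j)\Big]\le6nr^{-2}\le1,
\]
since $\cosh\le1+|\sinh|$. Therefore $\Psi(u(t))+2T-t$ is a nonnegative supermartingale on $[0,2T]$. It stays below $T^3$ with probability at least $1-1/T$, and on that event $|u_j|\le4$ throughout.
\end{proof}

\section{Upper bound for i.i.d.\ arrivals: analysis of the algorithm}\label{sec:analysis}

\subsection{The algorithm}

Passing to a subspace, assume that the support of $\mu$ spans $\R^n$. The algorithm assigns independent exponential waiting times to the arrivals, so that they form a Poisson process of rate one. For the analysis we continue this process forever. Except with probability $e^{-T/4}$, the first $T$ arrivals occur by time $2T$.

Use the coordinates of Lemma~\ref{lem:corr}, ordered so that $\rho_1\ge\dots\ge\rho_n$, and set
\[
\kappa:=r^{-7n-5},\qquad\eta:=\kappa r^{-6},\qquad H:=\eta^{-3},\qquad\tau:=\eta^5 .
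\]

\smallskip\noindent\textbf{Streams.} First remove the arrivals selected by the corrector. The \emph{class} of a remaining arrival $v$ is the largest $k$ with $|v_k|>\eta$, or $0$ if there is none. Let $p_k$ be the rate of class $k$. For $k\ge1$, Markov's inequality gives $p_k\le\rho_k/\eta$.

Apply Lemma~\ref{lem:cover} to the law of class $k$. The arrivals whose perturbations fall in $G$ form a \emph{spread stream}. Repeat with the law of the rest, using fresh perturbations. After $O(1)$ rounds, what is left has rate at most $\tau p_k$, and we call it the \emph{rare stream} of class $k$. Streams of rate zero are omitted. We obtain $M=O(1)$ streams, which are independent marked Poisson processes.

\smallskip\noindent\textbf{Epochs.} Each stream divides time into \emph{epochs} of a fixed length $L\ge1$. For a spread stream of rate $q$ put $L:=H/q$. For the rare stream of class $k$ put $L:=H/p_k$. An epoch has on average $H$ arrivals in the first case, and at most $\tau H\le1/r$ in the second. In every stream of class $k$,
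\begin{equation}\label{eq:long}
L\rho_j\ge\eta^{-2}\quad\text{for }j\le k,\qquad|v_j|\le\eta\quad\text{for }j>k .
\end{equation}
Also, for every $j$, the sum of $|v_j|$ over the arrivals of an epoch has mean at most $L\rho_j$.

In each epoch we run a fresh copy of the rule of Lemma~\ref{lem:local}. A spread stream runs it on the vectors $\Lambda^{-1}X'$, and a rare stream runs it on the arrivals themselves. All signs produced in an epoch are multiplied by one independent uniform sign, and are then assigned to the original arrivals. The \emph{output} $z$ of the epoch is the resulting signed sum, excluding declined arrivals. Distinct epochs are independent, and outputs are symmetric.

\smallskip\noindent\textbf{Registers.} A \emph{register} is a vector, initially zero, that receives jumps. Between jumps, its $j$th coordinate moves towards zero at speed $\kappa\rho_j$ and stops on reaching it. Each stream has an \emph{output register} and a \emph{remainder register}. One more register $Y$, the \emph{buffer}, is shared by all streams. They are updated as follows.
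\begin{itemize}
\item At the end of an epoch, its output is added to the output register of its stream.
\item When an arrival $v$ of class $k$ is declined, put $\bar v:=(v_1,\dots,v_k,0,\dots,0)$. Give $v$ a sign $\sigma$ with $\sigma\ip Y{\bar v}\le0$. Add $\sigma\bar v$ to $Y$, and add $\sigma(v-\bar v)$ to the remainder register of its stream.
\end{itemize}
Let $d(t)$ be minus the total velocity of all registers. Then $|d_j|\le(2M+1)\kappa\rho_j\le r^{-7n-4}\rho_j$, and we sign the selected arrivals by Lemma~\ref{lem:corr} with this $d$.

Every arrival has now received a sign online. At any time, the total signed sum equals the sum of
\begin{equation}\label{eq:parts}
\text{the buffer,}\quad\text{the other $2M$ registers,}\quad\text{the partial outputs of the $M$ current epochs,}
\end{equation}
and the vector bounded in Lemma~\ref{lem:corr}. The next two lemmas show that only the buffer matters.

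\begin{lemma}\label{lem:reg}
With probability $1-O(1/T)$, all terms in \eqref{eq:parts} other than the buffer have length $O(r^{1-\delta})$ throughout $[0,2T]$.
\end{lemma}

\begin{lemma}\label{lem:buffer}
Let $m:=\lceil(1+6\delta)\log T/\log r\rceil$. With probability $1-O(T^{-3\delta/2})$, we have $|Y|^2\le m$ throughout $[0,2T]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemmas~\ref{lem:corr}, \ref{lem:reg} and~\ref{lem:buffer}, with probability at least $1-T^{-\delta}$,
\[
\max_{t\le T}|S_t|\le\sqrt m+r^{1-\delta/2}\le(1+4\delta)\sqrt{2\log T/\log\log T}.
\]
For the expectation, modify the algorithm. If this bound is ever exceeded, sign all later arrivals by Theorem~\ref{thm:main}(a) with $V=B$, where greedy signing allows $R=\sqrt n$. This contributes at most $T^{-\delta}O(\sqrt{\log T})=o(1)$ to the expectation.
\end{proof}

\subsection{The auxiliary registers}

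\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Only $O(T)$ epochs meet $[0,2T]$, and $T=e^{r^2}$. By Poisson tail bounds and Lemma~\ref{lem:local}(ii), with probability $1-O(1/T)$ all of these epochs are \emph{typical}, in the following sense: a spread epoch has at most $2H$ arrivals, a rare epoch has at most $r^2$ arrivals, and each epoch declines at most $r^2$ arrivals. The partial outputs of a typical epoch have length at most $12r^{1-\delta}+2\tau H=O(r^{1-\delta})$.

We claim that the output of a typical epoch satisfies
\begin{equation}\label{eq:output}
|z_j|\le r^2\eta(L\rho_j+1)=\kappa r^{-4}(L\rho_j+1)\quad\text{for all }j .
\end{equation}
For a rare stream of class $k$ this follows from \eqref{eq:long}, using $|z|\le r$ when $j\le k$ and the bound on the number of arrivals when $j>k$. For a spread stream, let $\alpha_j:=\max_{x\in\Lambda B}|x_j|$. Spreadness gives
\[
r^{-1/2-\delta}\alpha_j\le\E|X'_j|\le L\rho_j/H+\tau,
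\]
where the expectation is under the law of the stream. Since $|z_j|\le3r^{1-\delta}\alpha_j+2\tau H$, we again obtain \eqref{eq:output}.

Fix a stream and a coordinate $j$. Consider the last time that the $j$th coordinate of a register was zero or changed sign. This shows that its absolute value at time $t$ is at most
\begin{equation}\label{eq:queue}
\sup_{s\le t}\Big(\big|\text{sum of its jumps during }[s,t]\big|-\kappa\rho_j(t-s)\Big)_+ .
\end{equation}

\smallskip\noindent\textbf{Output register.} If $L\rho_j\ge1$, then \eqref{eq:output} gives $|z_j|\le\kappa\rho_jL$. So each jump is drained before the next one, and the coordinate stays $O(r^{1-\delta})$.

If $L\rho_j<1$, then in typical epochs $z_j$ equals $\tilde z:=z_j\ind\{|z_j|\le2\kappa r^{-4}\}$. This variable is symmetric, and $\E\tilde z^2\le2\kappa r^{-4}L\rho_j$. Hence
\[
\E\exp(\pm r^3\tilde z)\le1+r^6\,\E\tilde z^2\le\exp(r^3\kappa\rho_jL).
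\]
So the sum of $N$ consecutive copies of $\tilde z$ exceeds $N\kappa\rho_jL+1$ in absolute value with probability at most $2e^{-r^3}$. We take a union bound over the $O(T^2)$ runs of consecutive epochs. Since $N$ jumps span time $(N-1)L$, the quantity \eqref{eq:queue} is then at most $2$.

\smallskip\noindent\textbf{Remainder register.} Only coordinates $j$ larger than the class receive jumps. Let $\xi$ be the sum of $|v_j|$ over the declined arrivals of an epoch, capped at $\eta r^2$. The cap has no effect in typical epochs. By Lemma~\ref{lem:local}(iii) and the independence of each arrival from the earlier ones, $\E\xi\le e^{-r}L\rho_j$. Hence $\E\exp(r^3\xi)\le\exp(2r^3e^{-r}L\rho_j)$.

As before, with probability $1-O(T^2e^{-r^3})$, every run of $N$ consecutive epochs has total at most $2e^{-r}NL\rho_j+1$. If $[s,t]$ meets $N\ge3$ epochs, then $\kappa\rho_j(t-s)\ge\kappa NL\rho_j/3\ge2e^{-r}NL\rho_j$. If it meets at most two, the total is at most $2\eta r^2\le1$. So \eqref{eq:queue} is at most $1$.
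\end{proof}

\subsection{The buffer}

\begin{proof}[Proof of Lemma~\ref{lem:buffer}]
Consider an arrival declined at time $s$ by a stream with epoch length $L$. We say that it is \emph{live} during $(s,s+L]$. A \emph{chain} is a sequence of declined arrivals, at times $t_1>t_2>\cdots$, such that the arrival at $t_{i+1}$ is live at $t_i$ for each $i$.

\smallskip\noindent\textbf{The buffer is controlled by chains.} Suppose that no chain of length $m$ has $t_1\le2T$. We show by induction over the declined arrivals that, just after such an arrival at time $t\le2T$, the quantity $|Y|^2$ is at most the length of the longest chain with $t_1=t$. Since $|Y|$ does not increase between jumps, the induction hypothesis gives $|Y|\le\sqrt m\le r$ before time $t$.

Let $s<t$ be the time of the latest declined arrival that is live at $t$, and put $s=0$ if there is none. We claim that $|Y_j(t-)|\le|Y_j(s)|$ for every $j$. This is clear if $Y_j$ has no jump in $(s,t)$. Otherwise, its last such jump came from an arrival of class at least $j$ that is no longer live. By \eqref{eq:long}, the coordinate has since had time to drain by $\kappa\rho_jL\ge\kappa\eta^{-2}\ge r$. Hence $Y_j(t-)=0$, and the claim holds.

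The greedy choice of sign now gives $|Y(t)|^2\le|Y(s)|^2+1$, which completes the induction.

\smallskip\noindent\textbf{Long chains are unlikely.} Fix an epoch, and explore from it by revealing one epoch at a time. Whenever a declined arrival is found, say at time $t$, schedule for exploration the epoch containing $t$ and the preceding epoch in each of the $M$ streams, unless they have already been revealed. Stop when at least $m$ declined arrivals have been found, or when nothing is scheduled.

If a chain of length $m$ starts in the initial epoch, the exploration finds at least $m$ declined arrivals. In any case it reveals at most $2Mm$ epochs. Epochs are independent, so by Lemma~\ref{lem:local}(ii) the product of $w^D/(1+e^{-r})$ over the revealed epochs is a supermartingale. The probability of finding $m$ declined arrivals is therefore at most
\[
(1+e^{-r})^{2Mm}w^{-m}\le2T^{-(1-4\delta)(1+6\delta)}\le2T^{-1-3\delta/2}.
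\]
A union bound over the $O(T)$ initial epochs completes the proof.
\end{proof}

\end{document}
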